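\documentclass[a4paper,aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Exact detection threshold and stochastic resonance for opinion
formation on small-world networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Kuperman--Zanette model, a noisy majority dynamics driven by a
periodic ``fashion wave'', on small-world networks of randomness $p$ and large
fixed mean degree. We prove that, as the degree grows, the amplitude threshold
for detecting a slow wave tends to $A_c=p/(1+p)$, at every noise level. Below
it, a consensus survives for a time exponential in the population size,
whatever the period. Above it, the mean opinion follows an explicit hysteresis
loop. We also prove that stochastic resonance occurs: for a suitable fixed
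wave, the majority is frozen at weak noise and reverses in every half period
at stronger noise.
\end{abstract}

\maketitle

\section{Introduction}

Statistical physics has supplied many stylized descriptions of collective
opinion, in which individuals choose between two options under the pressure of
their acquaintances \cite{weid}. A population that is also exposed to a
periodic influence becomes a driven bistable system. One may then ask how
strong the influence must be to overturn the majority, and whether noise can
help it, as in stochastic resonance \cite{sr}. Both answers depend on the
pattern of contacts. Small-world networks \cite{ws}, which interpolate between
a ring and a random graph, allow this pattern to be varied through a single
parameter, the randomness $p$.

Kuperman and Zanette \cite{kz} examined these questions by simulating a
majority rule with noise and modulation. They observed a resonance in the
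noise intensity, and an amplitude threshold that grows with $p$ and is absent
at $p=0$. They described the response near the threshold by the empirical form
$I_0\exp(-A_0/A)$, where $A$ is the amplitude. Later simulations of the model
found a resonance in the population size $N$, and residence times growing
exponentially with $N$ \cite{tt1}. A driven Ising model on small-world networks
was studied in Ref.~\cite{hong}. The analytical treatments of driven opinion
models of this kind are of mean-field type \cite{tt2,gim}. To our knowledge,
the dependence of the threshold on $p$ has not been derived.

The closest rigorous results concern majority dynamics with a constant bias
and no further noise. For degrees much larger than $\ln N$, the critical bias
separating fast reversal from superpolynomial survival is $1/2$, whatever the
graph \cite{ana,cru}. The extension to sparser graphs is posed as a question in
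Ref.~\cite{cru}. On random regular graphs, exponentially long survival is known
for suitably small bias \cite{les}.

Here we treat the model of Ref.~\cite{kz} on the quenched small-world network,
with the degree large but fixed as $N\to\infty$. We find that the threshold is
$p/(1+p)$, which agrees with the value $1/2$ only at $p=1$. We also obtain the
response above the threshold and prove the resonance. Several ingredients come
from earlier work. Local clusters of mutants drive transitions on a ring in
Ellison's model \cite{ell}. The advance of a front is decided by a half
neighborhood in Morris's theory of contagion \cite{mor}, and long links are
known to obstruct such fronts \cite{cen,tay,ms}. Exponentially long periods
are the setting of Freidlin's theory of stochastic resonance \cite{fre}, and
comparison with oriented percolation is a standard method \cite{dur}. The main
new tool is a comparison between the quenched network and an auxiliary ring,
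valid for times exponential in $N$.

\section{The model}

We start from a ring of $N$ nodes in which node $i$ owns $K$ links, leading to
$i+1,\dots,i+K$. The links are visited in a fixed order. With probability $p$,
the end of a link opposite to its owner is moved to a node chosen uniformly
among those that create no loop or double link. Disconnected realizations are
discarded.

Node $i$ holds an opinion $\mu_i=\pm1$, and $\overline\mu$ is the population
average. We use the continuous-time form of random sequential updating, so
each node is updated at the \emph{marks} of its own Poisson process of unit
rate. In an update, the node takes the majority opinion of its neighbors. This
choice is overwritten by ${\rm sign}\,f(t)$ with probability $|f(t)|$, where
$f(t)=A\cos(2\pi t/\tau)$ and $0<A<1$. The result is overwritten by a random
opinion with probability $\eta$, the noise intensity. Equivalently, a mark at
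time $t$ is a \emph{plus mark}, a \emph{minus mark} or a \emph{majority mark},
with respective probabilities
\begin{equation}
u=\frac\eta2+(1-\eta)\max(f,0),\qquad
v=\frac\eta2+(1-\eta)\max(-f,0),\qquad
\gamma=(1-\eta)(1-|f|).
\end{equation}
The rule for ties will play no role. We set
\begin{equation}
A_c=\frac{p}{1+p},\qquad \lambda=\frac{\eta}{2-\eta},
\end{equation}
and note that $u\ge\lambda(u+\gamma)$.

The value $A_c$ is suggested by the following heuristic. The density of minus
opinions is $v$ where the local majority is plus, and $v+\gamma$ where it is
minus. At a wall between two such domains, half of the ring neighbors of a
node lie on each side, while its shortcuts sample the bulk of the population.
The fraction of minus opinions seen at the wall is therefore
\begin{equation}\label{wall}
v+\frac{1\mp p}{2}\,\gamma=\frac12-\frac{1-\eta}{2}
\bigl[f\pm p(1-|f|)\bigr],
\end{equation}
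with the upper signs for a plus bulk and the lower signs for a minus bulk.
The plus domain advances if this is below $1/2$. That means $f>-A_c$ in the
first case and $f>A_c$ in the second.

This argument is not a proof. At fixed $K$, a large network contains long
atypical stretches of the ring, and droplets of the minority appear at a
positive rate. The shortcuts correlate these defects, and their effect has to
be controlled for a very long time.

\section{Analytical results}

We say that a statement holds \emph{at large degree} if there is $K_0$ such
that, for each $K\ge K_0$ and some $c=c(K)>0$, its probability tends to one as
$N\to\infty$. Probabilities refer to both the network and the dynamics.

We consider first the dependence on the amplitude. For $A>A_c$, let $\sigma(t)$
be the square wave that jumps to $+1$ when $f$ rises through $A_c$, and to $-1$
when $f$ falls through $-A_c$.

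\begin{theorem}\label{t1}
Fix $0\le p\le1$, $0<\eta<1$, $0<A<1$ and $\delta>0$. The following statements
hold at large degree, with $K_0$ and $c$ independent of $\tau$.

(a) If $A<A_c$ and initially all $\mu_i=+1$, then, for any period,
\begin{equation}\label{frozen}
\overline\mu(t)\ge(1-\eta)(1-2A)-\delta\qquad
\text{for all }0\le t\le e^{cN}.
\end{equation}

(b) Let $A>A_c$ and $\tau\ge C\lambda^{-K}$, where $C=C(p,\eta,A,\delta)$. Then,
for any initial state,
\begin{equation}\label{loop}
{\rm sign}\,\overline\mu(t)=\sigma(t),\qquad
\bigl|\overline\mu(t)-(1-\eta)\bigl[f(t)+\sigma(t)(1-|f(t)|)\bigr]\bigr|\le\delta
\end{equation}
at all times $\tau\le t\le e^{cN}$ farther than $\delta\tau$ from the jumps of
$\sigma$.
\end{theorem}

The period required in (b) does not depend on $N$. Equation (\ref{loop})
describes a hysteresis loop with coercive field $A_c$. The reversals lag behind
the zeros of $f$ by the phase $\arcsin(A_c/A)$.

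The response $I$ of Ref.~\cite{kz} is the weight of the peak at $\tau/2$ in the
histogram of times between sign changes of $\overline\mu$. In case (b), each
such time is either within $2\delta\tau$ of $\tau/2$, or is a recrossing that
lasts at most $2\delta\tau$. Discarding the recrossings, we get $I=1$. In case
(a) there are no reversals, and $I=0$. For slow waves and large degree, the
response is thus a step at $A_c$, which the smooth form $I_0\exp(-A_0/A)$
cannot describe.

Next we fix the wave and vary the noise. We take $A<1/2$, which is too weak to
reverse a fully connected population.

\begin{theorem}\label{t2}
Fix $0<p<1$, $A_c<A<1/2$, $\delta>0$ and $\theta>0$. Let $\tau=e^{\theta K}$ and
\begin{equation}
\eta_-=1-\frac{(1-p)\sqrt{2\theta}}{p\,(1-2A)},\qquad
\eta_+=\frac{2}{1+e^{\theta}}.
\end{equation}

(a) If $0<\eta<\eta_-$ and initially all $\mu_i=+1$, then (\ref{frozen}) holds
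at large degree.

(b) If $\eta_+<\eta<1$, then the conclusion of Theorem \ref{t1}(b) holds at
large degree.
\end{theorem}

Both ranges are nonempty when $\theta<p^2(1-2A)^2/[2(1-p)^2]$. Raising the noise
then takes the response from $I=0$ to $I=1$, although at $\eta=1$ the wave has
no effect at all. The largest excursion of $\overline\mu$ to the side opposite
to the initial consensus is zero below $\eta_-$. Above $\eta_+$ it is $1-\eta$,
up to $\delta$, and decreases to zero. This is stochastic resonance, with the
optimal noise located between $\eta_-$ and $\eta_+$.

\section{Proofs}

Write $x_i=(1-\mu_i)/2$, and let a bar denote an average over all nodes. We
choose a small $\eps>0$ first, then take $K$ large, and finally let
$N\to\infty$. Put
\[
Q=\lceil\eps^{-1}\ln\eps^{-1}\rceil,\qquad \kappa=\frac{\eps}{2Q+1}.
\]
Two nodes are \emph{near} if their ring distance $|i-j|$ is at most $K$, and
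\emph{far} otherwise. The average of a configuration $y$ over the $2K$ nodes
with $0<|j-i|\le K$ is written $\langle y\rangle_i$. We use the inequalities of
Hoeffding, Bernstein and McDiarmid \cite{blm}.

The proofs rest on a difference of scales. A fluctuation that nucleates a
domain involves $O(K)$ opinions and has probability at least $e^{-O(K)}$. A
network defect that can obstruct a wall involves of order $K^2$ links, and is
much rarer.

\subsection{The network}

We may ignore the discarding of disconnected networks, because their
probability tends to zero. This is trivial for $p=0$. For $p>0$, consider a set
$S$ of $k\le N/2$ nodes forming $l$ arcs, and let
$d_a=\frac12|S\triangle(S+a)|$ count its links of length $a$ that initially
point out of $S$. We have $d_1=l$ and, by the triangle inequality,
$d_2+d_3\ge d_1$. As long as no rewired link joins $S$ to its complement, a
rewired link owned by $S$ lands in $S$ with probability at most $k/(N-2K)$.
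Treating separately the lengths $a\le3$ and $a>3$, we see that $S$ is cut off
with probability at most $[k/(N-2K)]^{2l}(1-p/3)^{(K-3)k}$. There are at most
$2^k\binom Nl$ such sets. The total probability is at most
\[
\sum_{1\le k\le N/2}\bigl[2(1-p/3)^{K-3}\bigr]^k\bigl(e^{2k^2/N}-1\bigr),
\]
which tends to zero by dominated convergence when $K$ is large.

Let $G_0$ be the multigraph in which the new ends are chosen independently and
uniformly among all $N$ nodes. The true network is obtained by redrawing the
forbidden choices. A choice made by node $i$ is forbidden with conditional
probability at most $(1+2K+R_i)/N$, where $R_i$ counts rewired links that have
landed at $i$. Since at most $NK$ links are rewired, the expected number of
redrawn links is at most $4K^2$. With probability tending to one, therefore, at
most $3\sqrt N$ nodes have different neighbor lists in the two graphs. We call
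these nodes \emph{irregular}.

Let $\mathcal E$ be the event that no set of $k\le N/K^3$ nodes contains both
ends of more than $2k$ rewired links of $G_0$. Its complement has probability
at most
\[
\sum_{1\le k\le N/K^3}\binom Nk\binom{Kk}{2k}\Bigl(\frac kN\Bigr)^{2k}
\le\sum_{1\le k\le N/K^3}\Bigl(\frac{e^3K^2k}{4N}\Bigr)^k\longrightarrow0.
\]
Let $\mathcal G$ be the event that $\mathcal E$ holds and at most $3\sqrt N$
nodes are irregular. Then $\Prob(\mathcal G)\to1$.

A \emph{test} is an array $h_{ij}\in[-1,1]$. Let $H_i(h)$ be the sum of
$h_{ij}$ over the neighbors $j$ of $i$ in $G_0$, with multiplicity. Its mean
over $G_0$ is
\begin{equation}\label{mean}
\E H_i(h)=(1-p)\sum_{0<|j-i|\le K}h_{ij}+\frac{2Kp}{N}\sum_jh_{ij}.
\end{equation}
Node $i$ is \emph{exceptional} for $h$ if $H_i(h)>\E H_i(h)+\eps K$. It is
\emph{spoiled} for $h$ if at least $\kappa K$ other nodes adjacent to it are
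exceptional for $h$.

\begin{lemma}\label{l1}
There is $\beta=\beta(\eps)>0$ such that the following holds for large $K$.

(i) For a given test, the probability that at least $\kappa N$ nodes are
exceptional is at most $4^{-N}$.

(ii) Fix a list of $M$ tests and $1\le m\le N/K^5$. The probability that
$\mathcal E$ holds and that there are $m$ nodes at mutual ring distances larger
than $2K$, each spoiled for some test of the list, is at most
$(MNe^{-\beta K^2}/m)^m$.
\end{lemma}

\begin{proof}
Take a set $J$ of $n$ nodes, each with its own test. The sum of their $H_j$ is
a sum of independent contributions, one for each link. The contributions are
bounded by $2$ in absolute value, and their absolute means add up to at most
$2Kn$. The variance is thus at most $4Kn$.

Now condition on the positions of at most $n$ links, which have at most $n$
ends in $J$ altogether. These links contribute at most $n$, and their
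unconditioned mean is at least $-2n$. If all of $J$ is exceptional, the sum
over the remaining links exceeds its mean by $(\eps K-3)n\ge\eps Kn/2$.
Bernstein's inequality gives
\begin{equation}\label{bern}
\Prob(\text{all of $J$ is exceptional}\mid\text{these links})
\le e^{-\eps^2Kn/40}.
\end{equation}
Part (i) follows, without conditioning, by summing over at most $2^N$ sets.

For (ii), let $D$ be the set of $m$ spoiled nodes. Select
$k=\lceil\kappa K\rceil$ exceptional neighbors of each, and let $J_0$ be the set
of selected nodes outside $D$. Among the $km$ selected pairs, at most $|J_0|$
are near, because the nodes of $D$ are more than $2K$ apart. Each far pair
comes from a rewired link inside $D\cup J_0$, and each link is counted at most
twice. On $\mathcal E$ there are thus at most $4(m+|J_0|)$ far pairs. Hence
$|J_0|\ge(k-4)m/5$, and so $|J_0|\ge n:=\lceil\kappa Km/6\rceil$.

It follows that $n$ links join $D$ to $n$ distinct nodes outside $D$, each of
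them exceptional for the test of the node to which it is joined. There are at
most $(eNM/m)^m$ choices of $D$ and its tests. The expected total degree of $D$
is $2Km$. The probabilities of all placements of the $n$ links therefore add up
to at most $(2Km)^n/n!\le(12e/\kappa)^n$. By (\ref{bern}), the required
probability is at most
\[
(eNM/m)^m\bigl[(12e/\kappa)\,e^{-\eps^2K/40}\bigr]^n .
\]
This proves (ii) with $\beta=\eps^2\kappa/400$.
\end{proof}

\subsection{Comparison with an auxiliary ring}

From here on, $u(t)$, $v(t)$ and $\gamma(t)$ may be any probabilities with sum
one. \emph{Step} $r$ is the time interval $(r\eps,(r+1)\eps]$. The dynamics
starts from an arbitrary state at time $-Q\eps$.

A node is \emph{quiet} at step $r$ if it has no mark in that step and at least
one in the preceding $Q$ steps. The last of these is its \emph{ruling mark},
which sets its opinion throughout step $r$. A node fails to be quiet with
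probability at most $\eps+e^{-Q\eps}\le2\eps$.

Fix numbers $\rho_r$, which will bound the global density of minus opinions.
For $0\le s\le r$ we define $Y^s_j(r)\in\{0,1\}$ recursively. We put
$Y^s_j(r)=0$ exactly when $j$ is quiet at step $r$ and its ruling mark is a
plus mark or a \emph{certified} majority mark. A node $j$, and its marks, are
certified in step $r'$ if $r'\ge s$ and
\begin{equation}\label{cert}
(1-p)\langle Y^s(r')\rangle_j+p\rho_{r'}\le\tfrac12-2\eps .
\end{equation}
The process $Y^s$ does not depend on the network or on the initial state.
Moreover, $Y^s_j(r)$ depends only on marks within distance $K(r-s)$ of $j$.
Given an integer $T$, we write $r^-=\max(r-T,0)$ and $Y(r)=Y^{r^-}(r)$.

\begin{lemma}\label{l2}
Let $K$ be large and $Q\le T\le e^{K^{3/2}}$. There is $c=c(\eps,K,T)>0$ with
the following property for large $N$. Suppose that
\begin{equation}\label{hyp}
\Prob(Y_j(r)=1)\le\rho_r-\eps\qquad(0\le r\le R).
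\end{equation}
Then, on $\mathcal G$ and outside an event of probability at most
$(R+1)e^{-2cN}$, we have $\overline x(t)\le\rho_r+2\eps$ throughout each step
$0\le r\le R$, for every initial state.
\end{lemma}

\begin{proof}
Cut the ring into \emph{blocks} of lengths between $L=K^5T$ and $2L$, and put
$m=\lfloor\eps N/(400L)\rfloor$. For a family $S$ of blocks, let $\hat S$ be the
set of nodes in these blocks or in adjacent ones. Call $S$ \emph{small} if
$|S|\le27m$, in which case $|\hat S|\le\eps N/2$. A node is
\emph{$S$-exposed} if more than $2\eps K$ of its links in $G_0$ lead to far
nodes of $\hat S$. If $S$ is small, (\ref{mean}) shows that an exposed node is
exceptional for the test ${\bf 1}\{|i-j|>K,\ j\in\hat S\}$.

For $r^-\le s\le r$ define the test
\[
h^{s,r}_{ij}=\begin{cases}2Y^s_j(r)-1,&|i-j|\le K,\\
2Y_j(r)-1,&|i-j|>K.\end{cases}
\]
\emph{Epoch} $k$ consists of the steps $kT\le r<(k+1)T$. Outside an event of
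the stated probability, the following hold for the steps up to $R$.

(A) $\overline Y(r)\le\rho_r$ for every $r$.

(B) For each $h^{s,r}$, fewer than $\kappa N$ nodes are exceptional. For each
small $S$, fewer than $\kappa N$ nodes are $S$-exposed.

(C) For each $k$, fewer than $3m$ blocks contain a node spoiled for some
$h^{s,r}$ with $r$ in epoch $k-1$ or $k$.

(D) For each small $S$, fewer than $3m$ blocks contain a node with at least
$\kappa K$ neighbors that are $S$-exposed.

Indeed, (A) follows from (\ref{hyp}) and McDiarmid's inequality, since the
marks of one node affect at most $2KT+1$ of the values $Y_j(r)$. For the rest,
condition on the marks, which fixes the tests, and use Lemma \ref{l1}. Part (i)
gives (B). Among any $3m$ blocks there are $m$ of which no two are adjacent, so
part (ii) applies to (C) and (D). Here $M\le2T(T+1)$, so that
$MN/m=e^{O(K^{3/2})}$, and the number of families is at most
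$2^{N/L}\le e^{800m/\eps}$. Both factors are dominated by $e^{-\beta K^2m}$.

We now construct a family $S_k$ of unreliable blocks for each epoch. Put
$S_{-2}=S_{-1}=\emptyset$ and $\Sigma_k=S_{k-2}\cup S_{k-1}\cup S_k$. Begin
$S_k$ with the blocks counted in (C) and those containing irregular nodes, at
most $6m$ in all. Then repeatedly add every block containing a node with at
least $\kappa K$ neighbors exposed to the current $\Sigma_k$. Exposure is
increasing in the family, so (D) shows inductively that fewer than $3m$ blocks
are ever added. Thus $|S_k|\le9m$, and $\Sigma_k$ is small.

Let $r^-\le s\le r$, with $r$ in epoch $k$. Call $(j,s,r)$ \emph{clean} if no
node within distance $K(r-s)$ of $j$ lies in a block of $S_{k'}$, for any epoch
$k'$ that meets $[s,r]$. Call $j$ \emph{suspect} for $(s,r)$ if it is
$\Sigma_k$-exposed, or is exceptional for some $h^{s,r'}$ with
$\max(s,r-Q)\le r'<r$. We claim:
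\begin{quote}
If $(j,s,r)$ is clean, $j$ is not suspect for $(s,r)$, and $Y^s_j(r)=0$, then
$x_j=0$ throughout step $r$.
\end{quote}

We use induction on $r$. Only the case of a certified ruling majority mark
needs proof. Let it fall in step $r'\ge s$, in epoch $k'\in\{k-1,k\}$. By
cleanness, $j$ is not in a block of $S_{k'}$. In particular, it is not
irregular.

For each near neighbor $l$ of $j$, the triple $(l,s,r')$ is clean. For each far
neighbor $l\notin\hat\Sigma_k$, the triple $(l,r'^-,r')$ is clean. At most
$2\eps K$ far neighbors lie in $\hat\Sigma_k$, since $j$ is not exposed. A
neighbor is suspect for $(s,r')$ or $(r'^-,r')$ only if it is
$\Sigma_{k'}$-exposed, or is exceptional for one of at most $2Q$ tests covered
by (C) for epoch $k'$. By the construction of $S_{k'}$, node $j$ has at most
$(2Q+1)\kappa K=\eps K$ such neighbors.

The induction hypothesis therefore gives $2x_l-1\le h^{s,r'}_{jl}$ during step
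$r'$ for all but $3\eps K$ neighbors $l$. Since $j$ is not exceptional for
$h^{s,r'}$, Eq.~(\ref{mean}) shows that, at the time of the mark,
\[
\sum_{l\sim j}(2x_l-1)\le H_j(h^{s,r'})+6\eps K
\le4K\Bigl[(1-p)\langle Y^s(r')\rangle_j+p\overline Y(r')-\tfrac12\Bigr]
+7\eps K+O(K^2/N).
\]
By (A) and (\ref{cert}), this is at most $-\eps K+O(K^2/N)<0$. The majority is
plus, which proves the claim.

Taking $s=r^-$, we get $x_j\le Y_j(r)$ except on $\hat\Sigma_k$ and at suspect
nodes. By (B), these number at most $\eps N/2+(Q+1)\kappa N\le2\eps N$.
Together with (A), this proves the lemma.
\end{proof}

\subsection{Nucleation and growth on the auxiliary ring}

It remains to verify (\ref{hyp}). Define $Z_j(r)$ like $Y^s_j(r)$, but with all
majority marks certified, and $W_j(r)$ with none certified. Then
$Z\le Y^s\le W$. Let $z_r$ and $w_r$ be the means of $Z_j(r)$ and $W_j(r)$.
Conditioning on the time of the ruling mark gives, for $0\le\vartheta\le1$,
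\begin{equation}\label{zw}
\inf v\le z_r,\qquad
(1-\vartheta)z_r+\vartheta w_r\le\sup(v+\vartheta\gamma)+2\eps,
\end{equation}
where the extrema are over the $Q$ steps preceding step $r$.

Take steps $s\le r_0<r_1<\dots<r_{n_1+1}$, with $r_{n+1}-r_n\ge Q$.
\emph{Level} $n$ consists of the steps $r_n\le r<r_{n+1}$. Fix an interval $B$
of nodes containing $0$, an integer $b\ge1$, and $\Gamma$ with $\Gamma b\ge K$.
A \emph{tube} for level $n$ is a deterministic sequence of intervals
$U_r\subset[-\Gamma b,\Gamma b]$, for $r_n-Q\le r<r_{n+1}$, such that
\[
U_r\subset B\quad(r<r_n),\qquad 0\in U_r\quad(r\ge r_n),\qquad
U_r\supset(B-b)\cup B\cup(B+b)\quad(r\ge r_{n+1}-Q).
\]
For $r$ in the level, define $X_j(r)$ like $Y^s_j(r)$, but count a majority
mark in step $r'$ as certified exactly when $j\in U_{r'}$. The \emph{points} of
the tube are the pairs $(i,r)$ with $r$ in the level and $i\in U_r$. The tube is
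\emph{open} if (\ref{cert}), with $X$ in place of $Y^s$, holds at all its
points.

The variables $X_j(r)$ at different nodes are independent. Suppose that, at
every point,
\begin{equation}\label{margin}
(1-p)\E\langle X(r)\rangle_i+p\rho_r\le\tfrac12-2\eps-d
\end{equation}
with $d>0$. Hoeffding's inequality then gives
\begin{equation}\label{closed}
\Prob(\text{the tube is not open})\le(\text{number of points})\,
e^{-4Kd^2/(1-p)^2},
\end{equation}
where the right side is zero for $p=1$.

\begin{lemma}\label{l3}
There is $\eps'=\eps'(\eps,\Gamma)>0$ with the following property for large
$N$. Suppose that $u\ge\lambda(u+\gamma)$, that
$n_1+1\ge\lambda^{-|B|}\ln\eps^{-1}$, and that each level $0,\dots,n_1$ has a
tube that is open with probability at least $1-\eps'$. Then
\[
\Prob(Y^s_j(r)=1)\le z_r+2\eps\qquad(r_{n_1}\le r\le r_{n_1+1}).
\]
\end{lemma}

\begin{proof}
Take $j=0$. Call $(a,n)$ open if the tube of level $n$, translated by $ab$, is
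open. Call $(a,n)$ \emph{ready} if no node of $B+ab$ has an uncertified
majority mark as its last mark in the $Q$ steps before $r_n$.

If $(a,n)$ is ready and open, induction over the steps of the level shows that
$Y^s(r)\le X(r)$ for the translated tube. All points of that tube are then
certified, so $(a,n+1)$ and $(a\pm1,n+1)$ are ready. If $(0,n_1)$ is ready and
open, then $Y^s_0(r)=Z_0(r)$ in the stated range. It therefore suffices to find
a ready site $(0,n)$ and a path of open sites from it to $(0,n_1)$, moving by
$0$ or $\pm1$ at each level.

Introduce independent variables $\zeta_{j,n}$, uniform on $[0,1]$. If the last
mark of $j$ in the $Q$ steps before $r_n$ is not a minus mark, let it be a plus
mark exactly when $\zeta_{j,n}\le u/(u+\gamma)$. Level $n$ has a \emph{seed} if
$\zeta_{j,n}\le\lambda$ for all $j\in B$. A seed makes $(0,n)$ ready. Seeds occur
independently with probability $\lambda^{|B|}$, so some level $n\le n_1$ has one
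with probability at least $1-\eps$.

Condition on the first seed being at level $n$. Openness at levels $n$ and
above does not involve $\zeta_{j,n'}$ with $n'<n$, and is favored by lowering
$\zeta_{j,n}$. The conditioning can thus only increase the probability of the
required path, and we may drop it.

The open sites form a finitely dependent field, with range at most
$4\Gamma+1$. Sites outside the finite region in use may be declared open. Such
a field dominates independent site percolation, with a density that tends to
one as $\eps'\to0$ \cite{lss}. In independent oriented percolation, the
probability of an infinite open path from a given site tends to one with the
density \cite{dur}. For small $\eps'$, then, with probability at least $1-\eps$
there are two open paths with moves in $\{0,+1\}$: a path $\pi_1$ going up from
$(0,n)$, and a path $\pi_2$ going down from $(0,n_1)$.

Let $n'$ be the first level at which $\pi_1\ge\pi_2$. It exists because
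$\pi_2(n_1)=0$. If $n'=n$, then $\pi_2$ is the required path. Otherwise
$\pi_2(n')-\pi_1(n'-1)\in\{0,1\}$, and we follow $\pi_1$ up to level $n'-1$ and
$\pi_2$ afterwards.
\end{proof}

\subsection{Dependence on the amplitude}

\begin{lemma}\label{l4}
Let $0<\eps\le g/10$ and $T=Q\lceil\lambda^{-K}\ln\eps^{-1}\rceil$, with $K$
large. Suppose that $u\ge\lambda(u+\gamma)$ and
\[
v+\frac{1+p}{2}\gamma\le\frac12-g\quad(t\le T\eps),\qquad
v+\frac{1-p}{2}\gamma\le\frac12-g\quad(t\le R\eps).
\]
Then, with an exceptional probability as in Lemma \ref{l2},
$|\overline x(t)-z_r|\le5\eps$ throughout each step $T\le r\le R$.
\end{lemma}

\begin{proof}
Put $\rho_r=w_r+\eps$ for $r<T$, and $\rho_r=z_r+3\eps$ for $r\ge T$. For $r<T$,
(\ref{hyp}) follows from $Y\le W$.

For $r\ge T$, divide the $T$ steps preceding $r$ into levels of $Q$ steps. Take
$B=\{0,\dots,K-1\}$, $b=\lfloor\eps K\rfloor$ and $\Gamma=3/\eps$. Let the tube
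equal $B$ before its level and $\{-b,\dots,K-1+b\}$ during it. Then $X=Z$ on
$B$, and $X\le W$ elsewhere. At each point $(i,r')$ of the tube, at least $K-b$
of the $2K$ nodes entering $\langle\cdot\rangle_i$ belong to $B$. Hence
$\E\langle X(r')\rangle_i\le(z_{r'}+w_{r'}+\eps)/2$.

Apply (\ref{zw}) with $\vartheta=(1+p)/2$ if $r'<T$, and with
$\vartheta=(1-p)/2$ if $r'\ge T$. In both cases the left side of (\ref{margin})
is at most $1/2-g+6\eps$, so we may take $d=\eps$. The tube has at most $3KQ$
points, and (\ref{closed}) tends to zero as $K\to\infty$. Lemma \ref{l3} now
gives (\ref{hyp}), and Lemma \ref{l2} gives $\overline x\le z_r+5\eps$.

Conversely, $x_j=1$ whenever $j$ is quiet and its ruling mark is a minus mark.
These events are independent and have probability at least $z_r-2\eps$. By
Hoeffding's inequality, $\overline x\ge z_r-3\eps$ except with probability
$e^{-2\eps^2N}$ per step, which is absorbed by decreasing $c$.
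\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
(a) Precede the actual evolution by $T+Q$ steps in which every mark is a plus
mark. These steps preserve the consensus and satisfy both inequalities of Lemma
\ref{l4}. Afterwards $f\ge-A>-A_c$. By (\ref{wall}), the second inequality then
holds with some $g>0$ that depends only on $p$, $\eta$ and $A$. Equation
(\ref{zw}) gives $z_r\le\eta/2+(1-\eta)A+2\eps$, so
\[
\overline\mu=1-2\overline x\ge(1-\eta)(1-2A)-14\eps .
\]
Taking $\eps$ small and $R=O(e^{cN})$ proves (\ref{frozen}).

(b) We may assume that $\delta$ is small. Let $f$ rise through $A_c$ at time
$t_*$. It falls through $-A_c$ at $t_*+\tau/2$. There is $\delta'>0$,
independent of $\tau$, such that
\[
f\ge A_c+\delta'\ \text{ on }[t_*+\tfrac13\delta\tau,\ t_*+\delta\tau],\qquad
f\ge-A_c+\delta'\ \text{ on }[t_*+\tfrac13\delta\tau,\
t_*+\tfrac12(1-\delta)\tau].
\]
By (\ref{wall}), the two inequalities of Lemma \ref{l4} hold on these
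respective intervals, with some $g>0$. If $\tau\ge C\lambda^{-K}$ with $C$
large, the first interval is longer than $T+Q+1$ steps, and $v$ changes by less
than $\eps$ over $Q+1$ steps.

Apply Lemma \ref{l4} starting at time $t_*+\delta\tau/3$. Together with
(\ref{zw}), it gives $|\overline x(t)-v(t)|\le8\eps$ between $t_*+\delta\tau$
and $t_*+\tau/2-\delta\tau$. On this interval,
\[
1-2v=(1-\eta)(f+1-|f|)
\]
is bounded away from zero, because $f\ge-1/2+\delta'$. For small $\eps$ we
obtain (\ref{loop}) with $\sigma=+1$. The other half periods follow by
exchanging the two opinions. The event $\mathcal G$ is common to all half
periods, and the remaining failure probabilities add up to $O(e^{-cN})$ by
time $e^{cN}$.
\end{proof}

\subsection{Dependence on the noise}

\begin{proof}[Proof of Theorem \ref{t2}]
The condition $\eta>\eta_+$ is equivalent to $e^\theta>\lambda^{-1}$, so (b)
follows from Theorem \ref{t1}(b).

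In case (a), a plus domain retreats during part of each cycle. We use a tube
that retreats and advances with it, and gains ground over a full period. Put
$\rho_r=z_r+3\eps$ for all $r$.

Let $\omega$ be uniform on $[-1,1]$, and let $\chi$ be an independent
exponential variable of mean one. The function
\[
\psi(\nu)=2\Prob(\omega+\nu\chi>0)-1=\nu\bigl(1-e^{-1/|\nu|}\bigr)
\]
is odd and increasing, has Lipschitz constant one, and maps the real line onto
$(-1,1)$. Since $A<1/2$, the function $q=f/(1-|f|)$ stays in a compact part of
$(-1,1)$. Define
\[
\nu(t)=\psi^{-1}(q(t))+\eps,\qquad \xi(t)=\int_0^t\nu(t')\,dt'.
\]
Then $|\nu|\le\nu_*$, where $\nu_*\ge1$ depends only on $A$. Because
$q(t+\tau/2)=-q(t)$, we have $\xi(t+\tau)=\xi(t)+\eps\tau$.

Let $t_0$ minimize $\xi$ on $[0,\infty)$, and put $t_n=t_0+n\tau$ for integer
$n$. Then $\xi(t)\ge\xi(t_n)$ for $t\ge t_n$. Let the levels begin at the steps
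$r_n=\lceil t_n/\eps\rceil$. With $\ell=\nu_*(Q+1)\eps$, take for level $n$
\[
U_r=\bigl\{i:|i|\le K[1+\ell+\xi(r\eps)-\xi(t_n)]\bigr\},\qquad
B=\{i:|i|\le K(1+2\ell)\},\qquad b=\lfloor\eps K\tau/2\rfloor .
\]
In the $Q$ steps before the level, the half width of $U_r$ lies between $K$ and
$K(1+2\ell)$. During the level it is at least $K$, and in the last $Q$ steps it
is at least $K(1+\eps\tau)$. For large $K$ this is therefore a tube, with
$\Gamma=5\nu_*/\eps$. It has $O(K\tau^2)$ points.

We now check (\ref{margin}) at a point $(i,r)$, where by symmetry $i\ge0$. Over
$Q+1$ steps, $v$, $\gamma$ and $\nu$ are constant up to errors that vanish as
$K\to\infty$. The constants in $O(\eps)$ below depend only on $A$.

Choose $j$ uniformly among the nodes entering $\langle\cdot\rangle_i$. Suppose
it is quiet, with ruling mark at time $r\eps-\chi$, in step $r'$. The density of
$\chi$ on this event is at most $e^{-\chi}$. Since $j\ge-K$, the node can lie
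outside $U_{r'}$ only on the right. The right edge of $U_{r'}$ is at least
$i-K\nu\chi-O(\eps K)$. Thus $j\notin U_{r'}$ requires
$(j-i)/K+\nu\chi>-O(\eps)$, which has probability at most
\[
\tfrac12[1+\psi(\nu)]+O(\eps)=\tfrac12(1+q)+O(\eps).
\]
Consequently,
\[
\E\langle X(r)\rangle_i\le v+\tfrac12\gamma(1+q)+O(\eps)=\tfrac12+O(\eps),
\]
where we used $v+\gamma/2=[1-(1-\eta)f]/2$ and $\gamma q=(1-\eta)f$. Also, by
(\ref{zw}), $\rho_r\le[1-(1-\eta)(1-2A)]/2+5\eps$. So (\ref{margin}) holds with
\[
d=\tfrac12p(1-\eta)(1-2A)-O(\eps).
\]
The condition $\eta<\eta_-$ implies $2\theta<4d^2/(1-p)^2$ for small $\eps$.
Hence (\ref{closed}) tends to zero as $K\to\infty$.

Choose $T$ so that $T$ steps cover $\lambda^{-|B|}\ln\eps^{-1}+2$ periods. Since
$|B|=O(K)$, we can take $T=e^{O(K)}$. Lemma \ref{l3} then gives (\ref{hyp}) for
all $r\ge T$.

Finally, replace all marks up to time $T\eps$ by plus marks, keeping the same
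numbers $\rho_r$. This can only lower $Y$, so (\ref{hyp}) persists for
$r\ge T$. For $r<T$ it holds because $Y_j(r)=1$ now only if $j$ is not quiet,
which has probability at most $z_r$. Started from consensus, the modified
dynamics is still at consensus at time $T\eps$. From then on it is the actual
dynamics, with a phase of the wave that we are free to choose. Lemma \ref{l2}
gives $\overline x\le z_r+5\eps$, and (\ref{frozen}) follows as before.
\end{proof}

\section{Conclusion}

We have determined the detection threshold of the Kuperman--Zanette model in
the limit of large degree. The value $A_c=p/(1+p)$ vanishes on the ring and
grows with the randomness, as the simulations of Ref.~\cite{kz} indicated, and
it does not depend on the noise intensity. It marks the field at which a domain
of the favored opinion can advance against the shortcuts that tie its boundary
to the rest of the population. Below it, a campaign fails for a time
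exponential in $N$. The proof of this uses neither the period nor the shape of
the wave.

Between $A_c$ and $1/2$, reversal needs a nucleus, and this is where noise acts.
At weak noise, the domains gained by the wave are lost again within a cycle. At
stronger noise, nuclei appear often enough to carry the population across in
every half period. In social terms, clustering lets a slow fashion prevail
through local footholds at amplitudes that a well-mixed population would
resist.

The results have limits. The degree must be large, and we have not estimated
$K_0$. We therefore make no quantitative claim for the value $K=3$ simulated in
Ref.~\cite{kz}, nor about the broadening of the resonance peak with $p$
reported there. Locating the onset of locking within the interval
$[\eta_-,\eta_+]$ also remains open.

\end{document}
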